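\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathbf M}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Growing uniform 3-connected maps]{Growing exactly uniform 3-connected maps\\
{\footnotesize or \em Comment rester dans l'hexagone}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sequence $(G_n,n\ge 8)$ in which $G_n$ is exactly uniform among rooted 3-connected planar maps with $n$ edges. Each map is obtained from the previous one by a bounded number of edge insertions, deletions, contractions and vertex splittings. Almost surely, all but finitely many steps consist of one edge insertion or one vertex splitting, and $G_n$ converges to the uniform infinite 3-connected map. Because of wheels, exceptional steps cannot be avoided altogether. The growth procedure of Addario-Berry has the same limit, but its $n$th map is 3-connected only with probability tending to $2^8/3^6$.
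\end{abstract}
\maketitle

\section{Introduction}

When uniform random objects converge in distribution, one may ask for more. Can they be built on one probability space, each from the last by a small change, so that the limit is reached almost surely? Luczak and Winkler \cite{LW} showed that this is possible for binary trees. Addario-Berry \cite{AB} carried their procedure through a bijection of Fusy, Poulalhon and Schaeffer \cite{FPS}, and obtained a sequence of maps which converges almost surely to the local limit of uniform 3-connected maps. However, the $n$th of these maps is 3-connected only with probability $2^8/3^6+o(1)$, and is uniform only after conditioning on that event. Caraceni and Stauffer \cite{CS} have since found exact procedures for $2p$-angulations and simple triangulations, and Fleurat \cite{Fl} has used the procedure of \cite{AB} to find the scaling limit of irreducible quadrangulations; see \cite{St} for a recent account. We know of no earlier procedure whose maps are uniform and 3-connected at every step.

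The purpose of this paper is to give one (Theorem~\ref{thm:main}). For every $n\ge8$, our map $G_n$ is uniform among rooted 3-connected maps with $n$ edges. There is an absolute constant $K$ such that $G_{n+1}$ is always obtained from $G_n$ by at most $K$ single-edge operations. Almost surely, from some point on, every step just inserts an edge or splits a vertex, and $G_n$ converges locally.

Some exceptional steps are necessary. By Tutte's theorem \cite{Tu}, a 3-connected graph arises from a smaller one by one insertion or splitting precisely when it is not a wheel, and $G_n$ is a wheel with positive probability for every even $n$. We expect that wheels are the only obstruction, but we do not prove this; see Section~\ref{sec:conc}.

Here is the plan. Removing the root edge from the quadrangulation associated with a 3-connected map leaves an irreducible dissection of a hexagon, subject to a constraint near the hexagon. In \cite{AB} the hexagon escapes to infinity, and its neighbourhood never settles. In Section~\ref{sec:closure} we use a closure in which the tree is rooted \emph{at} the hexagon. The neighbourhood of the hexagon then stabilizes as the tree grows (Section~\ref{sec:growing}). At finite times the constraint can still be gained or lost, which spoils uniformity. In Section~\ref{sec:errors} we describe the resulting error by a noncommutative inclusion--exclusion formula, and show that it is the divergence of a flow of bounded congestion. In Section~\ref{sec:main} we turn this flow into a coupling.

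\section{Definitions}

Maps are connected, drawn on the sphere, and rooted at an oriented edge. A 3-connected map is simple and has at least four vertices. Rooted maps \emph{converge locally} if every ball around the root is eventually constant. A \emph{move} is the deletion of a non-root edge which is not a bridge, the contraction of a non-root edge which is not a loop, or one of the inverse operations: inserting an edge in a face, or splitting a vertex.

Let $\cH$ be the set of maps with a distinguished face, the \emph{hole}, bounded by a simple cycle $u_0u_1\dots u_5$ (the \emph{hexagon}, with the hole on its right), in which all other faces have degree four. These other faces, and the vertices and edges off the hexagon, are called \emph{inner}. The \emph{size} $|Z|$ of $Z\in\cH$ is its number of inner faces; $Z$ has $|Z|-2$ inner vertices. Drawing a root edge $u_0u_3$ in the hole gives a rooted quadrangulation. The angular mapping associates with it a rooted map $G(Z)$ with $|Z|+2$ edges, one for each face.

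To \emph{collapse} an inner face is to identify two of its opposite vertices, which must be distinct and not both on the hexagon, and to glue its sides in pairs accordingly. This deletes or contracts the corresponding edge of $G(Z)$, so it is a move. If $Y$ is the disc bounded by a 6-cycle of $Z$, a collapse of $Y$ is also a collapse of $Z$. Let $d$ be the distance on $\cH$ which counts collapses and their inverses. For $\phi:\cH\to\mathbb R$ put
\[
\nabla_r\phi(Z)=\max\{|\phi(Z)-\phi(Z')|:d(Z,Z')\le r\}.
\]

A \emph{dissection} is a simple map $Z\in\cH$, with $|Z|\ge3$, in which every 4-cycle bounds an inner face. The hexagon of a dissection has no chord. The number of dissections of size $n$ is \cite[Section 5]{FPS}
\begin{equation}\label{eq:count}
w_n=\frac6n\,\mathrm{Cat}_{n-2},\qquad \mathrm{Cat}_m=\frac1{m+1}\binom{2m}m .
\end{equation}
A dissection is \emph{pointed} if one of its inner faces is marked. The distance $d$ and functions on $\cH$ ignore the mark.

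A \emph{meridian} is a path of length three from $u_0$ to $u_3$. A \emph{block} is a dissection whose only meridians are the two halves of the hexagon. Write $\cP_n$ for the set of blocks of size $n$. A map is 3-connected if and only if its quadrangulation is simple, has at least four faces, and has no non-facial 4-cycle \cite[Theorem 3.1]{FPS}. Hence $Z\mapsto G(Z)$ is a bijection from $\cP_n$ to the rooted 3-connected maps with $n+2$ edges. In particular $\cP_n\neq\emptyset$ for $n\ge6$.

Throughout, $\ang a=a+1$, and $C$ denotes a constant which may change from line to line.

\section{A bijection and a growth rule for trees and maps}\label{sec:closure}

\subsection{Closing a tree attached to the hexagon}
In a \emph{binary tree} each node has a first and a second slot, each holding a child or a \emph{stem} (a dangling half-edge). There are $\mathrm{Cat}_m$ such trees with $m$ nodes, and each has $m+1$ stems. A \emph{branch} $\sigma$ consists of a node and all its descendants, and $|\sigma|$ is its number of nodes.

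Draw the hexagon in the plane with the hole inside it. Join the top node of a tree with $m\ge1$ nodes to some $u_j$, outside the hexagon. Walk around the outer face, keeping it on the left; we meet $m+1$ stems and $2m+6$ edge sides. When a stem is followed by three sides, \emph{close} it, by attaching it to the end of the third side so as to enclose a face on its right. The stem then counts as a side. While $t\ge1$ stems remain there are $2t+4$ sides, so some stem can be closed. At the end the outer face has degree four, and we mark it. The result is the \emph{closure}; it has size $m+2$.

Give the corners \emph{heights} along the walk, repeated periodically: the height falls by $1$ along a side and rises by $2$ across a stem. A full turn lowers it by $4$, and passing around any branch and its parent edge raises it by $2$. A stem met at height $h$ is attached to the first later corner of height $h-1$. Thus the order of the closures is irrelevant.

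Call the following oriented edges \emph{chosen}: both orientations of each tree edge (including the edge at $u_j$), each stem directed away from its node, and each hexagon edge in the direction of the walk. Three chosen edges leave each node.

The local rule is that of \cite{FPS}, where the hexagon is drawn around the tree instead. Closely related correspondences appear in \cite{AP,BG}, and we claim little novelty for the next statement. We prove it because we need its details. The counting argument is adapted from \cite{FPS}, and the uniqueness argument is the standard one for orientations with given outdegrees \cite{Fe}.

\begin{prop}\label{prop:bij}
For $n\ge3$, closure is a bijection from pairs $(j,T)$, where $0\le j\le5$ and $T$ is a binary tree with $n-2$ nodes, to pointed dissections of size $n$.
\end{prop}

\begin{proof}
Consider a cycle of the closure. Its length is even, say $2\ell$. Suppose that the side without the hole has $v$ vertices in its interior. By Euler's formula it has $2v+\ell-2$ interior edges. The $v$ vertices are nodes; suppose they span a forest with $c$ components. The $3v$ chosen edges leaving them lie on $3v-(v-c)$ distinct edges, so
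\begin{equation}\label{eq:euler}
2v+c\le 2v+\ell-2 .
\end{equation}
Hence $\ell\ge2$, and if $\ell=2$ there is no interior vertex or edge. The closure is therefore a dissection.

By \eqref{eq:count} it remains to prove injectivity. Each chosen edge selects the corner on its left at its tail. Select also the five corners of the hole other than that at $u_j$. In the vertex--face incidence graph, whose edges are the corners, direct the selected corners from vertex to face and the others from face to vertex. Nodes have outdegree $3$, hexagon vertices $2$, the marked face $0$, and all other faces $1$. A face created by closing a stem points to the head of that stem. This orientation determines $(j,T)$.

We claim that every simple directed cycle has the marked face on its left. The cycle avoids the marked face, and it visits some face other than the hole. Let $F$ be the last-closed face that it visits. The cycle leaves $F$ at the head of the stem of $F$, so this stem is on its left. Start in $F$, cross its stem, then cross the stem of the face so reached, and so on. We pass only through faces closed after $F$, and reach the marked face without meeting the cycle. This proves the claim.

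Two different orientations with the same outdegrees differ on an Eulerian subgraph, so some directed cycle of one is reversed in the other. By the claim this is impossible for two orientations obtained as above.
\end{proof}

Write $T(Z)$ for the tree of a pointed dissection $Z$.

\begin{lem}\label{lem:restrict}
Let $Y$, with $|Y|\ge3$, be the disc bounded by a 6-cycle of a pointed dissection $Z$, on the side without the hole. Suppose that $Y$ contains the marked face. Then the chosen edges leaving inner vertices of $Y$ are the same in $Y$ as in $Z$. A branch of $T(Z)$ which lies inside $Y$, and has no node adjacent to the boundary of $Y$, is also a branch of $T(Y)$.
\end{lem}

\begin{proof}
For $\ell=3$, \eqref{eq:euler} is an equality with $c=1$. So the inner vertices of $Y$ span a subtree $\tau$ of $T(Z)$, and every other inner edge of $Y$ carries exactly one chosen edge leaving $\tau$. Those which end on the boundary cut $Y$ into sectors. Attach $\tau$ to the boundary by the one which has the sector of the marked face on its right, and regard all other edges leaving $\tau$ as stems.

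These stems are dual to a spanning tree of the inner faces of $Y$. Each of them has the marked face on its left in this dual tree. For stems ending on the boundary this follows from our choice. For stems ending in $\tau$ it is inherited from $Z$, since the cycle formed with $\tau$ is the same. Closing the stems in turn, from the leaves of the dual tree towards the marked face, therefore rebuilds $Y$. Thus $T(Y)$ is $\tau$, with a top node adjacent to the boundary. Both assertions follow.
\end{proof}

\subsection{Stem growth and map growth}
To \emph{grow} at a stem is to replace it by a new node $v$ with two stems. The next lemma is the counterpart of \cite[Section 3.2]{AB}.

\begin{lem}\label{lem:grow}
Let $Z^+$ be obtained from $Z$ by growing at a stem $e$ with head $x$. Let $y$ be the other neighbour of $x$ on the face to the right of $e$. Turning around $x$ from $e$, away from that face, let $xy'$ be the first chosen edge leaving $x$. Then $Z^+$ is obtained by transferring $e$, and the edges strictly between $e$ and $xy'$, from $x$ to $v$, and joining $v$ to $y$ and $y'$. In particular $Z$ is a collapse of $Z^+$, in which $v$ is identified with $x$.
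\end{lem}

\begin{proof}
Let $e$ leave the node $t$ at height $h$. The walk reaches height $h-2$ before it returns to $e$, and every stem met in between is closed by then. Perform these closures first, so that $e$ is followed by four sides, along a path $t,t_1,y,x,y'$. Closing $e$ replaces this path by $t,x,y'$. In the grown tree, the second stem of $v$ closes at $y$ and then the first closes at $y'$. This replaces the path by $t,v,y'$ and creates the extra face $vyxy'$. The remaining closures are the same in both maps, with $v$ in place of this corner of $x$.
\end{proof}

\section{Growing uniform trees and dissections}\label{sec:growing}

Choose a stem of a binary tree by descending from the top node. At a node whose slots hold $a$ and $b$ nodes, enter the first slot with probability $c(a,b)$ and the second with probability $c(b,a)=1-c(a,b)$, where
\[
c(a,b)=\frac{(a+1)(2a+1)(a+3b+3)}{(a+b+1)(a+b+2)(2a+2b+3)} .
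\]

\begin{thm}[Luczak and Winkler \cite{LW}; see also \cite{CCS,AB}]\label{thm:LW}
Start from one node and repeatedly grow at a stem chosen by this rule. The tree $T_m$ with $m$ nodes is uniform. The union of the $T_m$ is the critical binary Galton--Watson tree conditioned to survive. In particular it has a unique infinite ray, which takes first and second slots according to independent fair coin tosses.
\end{thm}

Since $c(a,b)\le 3(a+1)/(a+b+2)$, a union bound along the path to a branch $\sigma$ of a tree with $m$ nodes gives
\begin{equation}\label{eq:miss}
\mathbf P\{\text{the stem chosen is not in }\sigma\}\le 3(m-|\sigma|)/|\sigma| .
\end{equation}
Given that the stem is in $\sigma$, its law depends only on $\sigma$.

Let $j$ be uniform on $\{0,\dots,5\}$ and independent of the trees, and let $Z_n$ be the closure of $(j,T_{n-2})$. Then $(Z_n,n\ge3)$ is a Markov chain, $Z_n$ is a uniform pointed dissection of size $n$, and $d(Z_n,Z_{n+1})=1$.

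For a pointed dissection $Z$ define
\[
s_r(Z)=|Z|-\max|\sigma| ,
\]
where $\sigma$ ranges over the branches of $T(Z)$ all of whose nodes are at graph distance greater than $r$ from the hexagon. (The maximum is $0$ if there are none.) Thus $2\le s_r(Z)\le|Z|$. When $s_r(Z)$ is small, growth near the hexagon is unlikely.

\begin{prop}\label{prop:stable}
\textup{(a)} $\E[s_r(Z_{n+1})\mid Z_n]\le C s_{r+1}(Z_n)$ for all $n$ and $r$.

\textup{(b)} Almost surely, $Z_n$ converges locally around $u_0$ to a locally finite map, and $\sup_n s_r(Z_n)<\infty$ for every $r$.
\end{prop}

\begin{proof}
(a) Let $s=s_{r+1}(Z_n)$. We may assume $s\le n/2$. By \eqref{eq:miss}, growth occurs in an optimal branch with probability at least $1-6s/n$. In that case $s_r(Z_{n+1})\le s$, by Lemma~\ref{lem:grow} and since a collapse does not increase distances. Otherwise $s_r(Z_{n+1})\le n+1$.

(b) Let $v_1,v_2,\dots$ be the infinite ray. For each $i$, the part of the tree outside the branch at $v_i$ is eventually constant. So is the stretch $W_i$ of the walk which leaves that branch, descends, goes around the hexagon and climbs back. Normalize the heights at a corner of the hexagon. The first corner of a child is one lower or one higher than the first corner of its parent, according to its slot. Hence, both on the way down and on the way up, the heights at $v_1,v_2,\dots$ are within a constant of a simple random walk. They are therefore unbounded below.

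It follows that any given corner is both preceded and followed in $W_i$ by lower corners, once $i$ is large. A stem leaving that corner then closes within $W_i$, and all stems arriving there start in $W_i$. So the edges at each vertex eventually stabilize, and by induction on the radius so does each ball. A stabilized ball misses the branch at some $v_i$, which bounds $s_r(Z_n)$.
\end{proof}

\section{Blocks, and the error made by growing them}\label{sec:errors}

\subsection{Cutting along meridians}
Let $\la$ be a single face lying between two meridians which share their last edge, and $\lb$ a single face between two meridians which share their first edge. We call these the two \emph{letters}. A \emph{word} is a finite sequence of letters and blocks, glued side by side along meridians, and its size is its number of faces. A word belongs to $\cH$ if it contains a block or both letters. Inserting or deleting a letter has cost one for $d$, provided both words are in $\cH$. A word is \emph{alternating} if it contains neither $\la\la$ nor $\lb\lb$. The following decomposition is essentially that of \cite[Section 5]{FPS}.

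\begin{lem}\label{lem:words}
Gluing is a bijection from alternating words of size $n\ge3$ to dissections of size $n$.
\end{lem}

\begin{proof}
If two meridians of a dissection share a vertex other than $u_0$ and $u_3$, they share an edge, and their other edges bound a face. So meridians do not cross, and the region between consecutive ones is a letter or a block. A repeated letter would create a non-facial 4-cycle.

Conversely, take a shortest alternating word with a double edge or a non-facial 4-cycle. This cycle has edges strictly on both sides of a meridian $\gamma$ which separates two symbols. On each side it contains a path off $\gamma$ joining two vertices of $\gamma$. Neither path is a single edge, since there is no edge $u_0u_3$ and neither side has a double edge. So both have length two, and by minimality each bounds a face together with the same two edges of $\gamma$. These faces form a repeated letter.
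\end{proof}

Let $\cW_n$ be the set of alternating words of size $n\ge0$, and let $\nu_n$ be the uniform law on it. Put $w_n=|\cW_n|$, which agrees with \eqref{eq:count} for $n\ge3$. Then $w_n\asymp4^n\ang n^{-5/2}$. We set $\eta_n=4^{-n}n^{5/2}$, so that $\eta_n\asymp1/w_n$.

For $A\in\cH$ with $|A|\ge3$, let $\widehat A$ be obtained by surrounding $A$ with a ring of six faces, the vertex $u_i'$ of the new hexagon being joined to $u_{i-1}$. Collapsing the ring identifies each $u_i'$ with $u_i$, so $d(A,\widehat A)\le6$. If $A$ is a dissection then $\widehat A$ is a block: the new 4-cycles are the faces of the ring, and an inner meridian would require a chord of $A$. (A similar patch is used in \cite{Fl}.) For words of size at most two, let $\widehat A=\widehat{\la\lb\la}$. For alternating words $A_1,\dots,A_k$ define the dissection
\[
\Psi(A_1,\dots,A_k)=\widehat A_1\cdots\widehat A_k .
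\]
For fixed $k$, the map $\Psi$ is boundedly many to one, and it increases the total size by a bounded amount. If some $|A_i|\ge3$, then $\Psi(A_1,\dots,A_k)$ is within bounded distance of $A_1\cdots A_k$.

Let $\cV$ consist of the empty word, with sign $\sg=1$; the blocks, with sign $-1$; and the words $\la^i$ and $\lb^i$ for $i\ge1$, with sign $(-1)^i$.

\begin{prop}\label{prop:identity}
For $n\ge1$ and any function $F$ of a word and a marked face,
\begin{multline}\label{eq:identity}
\sum_{B\in\cP_n}\sum_{f\in B}F(B,f)=\sum_{L,Y,R}\sg(L)\sg(R)\sum_{f\in Y}F(LYR,f)\\
+(-1)^n\sum_{f\in\la^n}F(\la^n,f)+(-1)^n\sum_{f\in\lb^n}F(\lb^n,f).
\end{multline}
Here $L,R\in\cV$, the word $Y$ is alternating, and $|L|+|Y|+|R|=n$.
\end{prop}

\begin{proof}
Work with formal series in noncommuting symbols. Let $W$ be the sum of the alternating words and $P$ the sum of the blocks. The sum $W_\la$ of the alternating words ending in $\la$ satisfies $W_\la=(W-W_\la)\la$, so $W_\la=W\la(1+\la)^{-1}$; likewise for $\lb$. Since $W=1+WP+W_\la+W_\lb$,
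\[
W^{-1}=V:=1-P+\sum_{i\ge1}(-1)^i(\la^i+\lb^i)=\sum_{L\in\cV}\sg(L)L .
\]
Marking a face is a derivation, which we denote by $\bullet$. Hence $V^\bullet=-VW^\bullet V$. The part of size $n$ of this identity is \eqref{eq:identity}.
\end{proof}

Let $q_n=n|\cP_n|$, and let $g_n=q_n/(nw_n)$ be the probability that $Z_n$ is a block. Taking $F=1$ gives
\[
q_n=\sum_{a\le n}z_a\,(n-a)w_{n-a}+(-1)^n2n,
\]
where $z_a=O(4^a\ang a^{-5/2})$ is the signed number of pairs $(L,R)$ of total size $a$. By \eqref{eq:count}, $(n-a)w_{n-a}/(nw_n)=4^{-a}(1+O(\ang a/n))$ for $a\le n/2$. The terms with $a>n/2$ contribute $O(1/n)$ to $g_n$. Therefore
\begin{equation}\label{eq:gn}
g_n=g+O(1/n),\qquad q_{n+1}/q_n=4+O(1/n),\qquad 1/q_n\asymp\eta_n/n .
\end{equation}
Here $g>0$ because $|\cP_n|\ge w_{n-6}$. (In fact $g=2^8/3^6$.)

The words $LYR$ need not be alternating, and we repair them as follows. Let $\Lambda_i=\la\lb\la\cdots$ be the \emph{ladder} of size $i\ge0$. For a word $Z$, let $\Theta(Z)$ be obtained by replacing each maximal run of $i\ge2$ equal letters by $\Lambda_i$. For $L\in\cV$, let $L^\circ=L$ if $L$ is a block, and $L^\circ=\Lambda_{|L|}$ otherwise. The words $\Theta(LYR)$ and $L^\circ YR^\circ$ differ by a bounded number of insertions and deletions of letters. So, when the total size is large,
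\begin{equation}\label{eq:theta}
d\big(\Theta(LYR),\Psi(L^\circ,Y,R^\circ)\big)\le C .
\end{equation}

\subsection{Negligible errors}
Call a sequence $(\xi_n)$ of finitely supported signed measures on $\cH$ \emph{negligible} if there are $C$ and $r$ such that, for all large $n$ and all $\phi$,
\begin{equation}\label{eq:negl}
|\xi_n(\phi)|\le\frac Cn\sum_{k=n}^{n+r}\E\big[s_r(Z_k)\,\nabla_r\phi(Z_k)\big].
\end{equation}

We shall check this by moving mass. For a dissection $X$, let $\bar s(X)$ be the average of $s_4(X,f)$ over the choices of marked face $f$. Suppose that $\xi_n$ is a sum of terms $\gamma(\delta_Z-\delta_{Z'})$. Suppose that each term is charged to a dissection $X$ within bounded distance of $Z$ and $Z'$, with $n\le|X|\le n+C$. The \emph{load} of $X$ is the sum of the $|\gamma|$ charged to it. Then $(\xi_n)$ is negligible provided that
\begin{equation}\label{eq:load}
\text{the load of each $X$ is }O\big(\eta_n\,\bar s(X)/n\big).
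\end{equation}
In particular a load of $O(\eta_n/n)$ is always allowed.

One geometric fact is used repeatedly. In $X=\Psi(A_1,\dots,A_k)$, the meridians of $X$ and those of each $A_i$ of size at least three are within distance three of the hexagon. A branch counted in $s_4(X,f)$ is connected, so it does not meet them. In particular it lies inside a single $\widehat A_i$.

For every $a\ge0$, fix a coupling of $A\sim\nu_a$ and $A'\sim\nu_{a+1}$ with $d(\widehat A,\widehat{A'})\le C$. For $a\ge3$ we use $(Z_a,Z_{a+1})$, and for $a\le2$ any coupling will do. We use these couplings as Markov kernels to \emph{lengthen} and \emph{shorten} words.

\begin{lem}\label{lem:route}
Fix $k$. Let $\xi_n=\sum\gamma(A_0,\dots,A_k)\,\delta_{\Psi(A_0,\dots,A_k)}$, the sum being over alternating words of total size $n$. Suppose that $\gamma$ depends on $A_0$ only through its size $a_0$, and that
\[
|\gamma|\le C\eta_n\ang{a_0}^2/n^3 .
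\]
Then $\xi_n-\xi_n(1)\nu_n$ is negligible. The same holds with $A_0$ in any other position.
\end{lem}

\begin{proof}
For $i=1,\dots,k$ in turn, shorten the $i$th word one step at a time until it is empty. At each step, independently lengthen the $0$th word. Consider a state of stage $i$ in which these two words have sizes $j$ and $m$, and put $J=\ang j$ and $M=\ang m$. Both kernels preserve uniformity. So the mass passing through this state is at most
\[
\frac{C\eta_n}{n^3w_jw_m}\sum_{\substack{a_0+\dots+a_i=j+m\\ a_i\ge j}}\ang{a_0}^2\,w_{a_0}\cdots w_{a_i}
\le\frac{C\eta_n(JM)^{5/2}}{n^3}\sum_{t=0}^m\ang t^{-1/2}\ang{j+m-t}^{-5/2}.
\]
We used that the convolution of $\ang\cdot^{-1/2}$ and $\ang\cdot^{-5/2}$ is $O(\ang\cdot^{-1/2})$. Splitting the last sum at $t=m/2$ shows that it is $O(M^{-1/2}J^{-5/2}\min(J,M))$. The load is thus $O(\eta_n\min(J,M)/n)$. This satisfies \eqref{eq:load}, since a branch counted in $s_4$ misses one of the two corresponding blocks.

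At the end all words but the $0$th are empty, and the $0$th has law $\nu_n$ whatever the initial values of the others. Finally we move $\Psi(A,\emptyset,\dots,\emptyset)$ to $A$. Since $\sum|\gamma|=O(1/n)$, this has load $O(\eta_n/n)$.
\end{proof}

Let $\mu_n$ be the uniform law on $\cP_n$. Define $\mu_n^\flat$ by conditioning $Z_n$ to be a block, and taking $Z_{n+1}$ if this is a block and $Z_n$ if not. The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:key}
The sequence $\mu_{n+1}-\mu_n^\flat$ is negligible.
\end{prop}

\begin{proof}
We compare two ways of growing a word $Y$ with a marked face $f$.

The first gives $Y^\flat$. If $f$ lies in a block $B$, grow $(B,f)$ by one step of the chain $(Z_n)$, and substitute the result for $B$ if it is a block. In all other cases do nothing. Clearly $(LYR)^\flat=LY^\flat R$ when $f\in Y$.

The second, defined for alternating $Y$, gives $Y^+$. If $|Y|\ge3$, grow the whole pointed dissection $(Y,f)$ by one step of the chain. Otherwise let $Y^+$ be uniform in $\cW_{|Y|+1}$.

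Applying \eqref{eq:identity} to $F(Z,f)=\E\,\phi(\Theta(Z^\flat))$ gives
\[
q_n\,\mu_n^\flat(\phi)=\sum_{L,Y,R}\sg(L)\sg(R)\sum_{f\in Y}\E\,\phi\big(\Theta(LY^\flat R)\big)+(-1)^n2n\,\phi(\Lambda_n).
\]
Define a signed measure $\mu_n^+$ by the same formula with $Y^+$ in place of $Y^\flat$. Its total mass is one.

\smallskip
\emph{Step 1: $\mu_n^+-\mu_n^\flat$ is negligible.}
Fix $L,Y,R$ and let $X=\Psi(L^\circ,Y,R^\circ)$. By \eqref{eq:theta}, both $\Theta(LY^+R)$ and $\Theta(LY^\flat R)$ are within bounded distance of $X$. Let $\Delta(f)$ be the total variation distance between the laws of $Y^+$ and $Y^\flat$. By \eqref{eq:gn} and \eqref{eq:load}, it suffices to show that
\begin{equation}\label{eq:tv}
\sum_{f\in Y}\Delta(f)\le C\,\bar s(X).
\end{equation}
This is trivial if $|Y|\le2$. Otherwise let $B$ be a largest block of $Y$, with $|B|=0$ if there is none. Call $f$ \emph{central} if $f\in B$ and $|B|>n/2$.

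Whichever face of $X$ is marked, a branch counted in $s_4(X)$ lies inside a block of $Y$ or outside $Y$. Hence $\bar s(X)\ge\min(|Y|,|X|-|B|)$. The number of non-central faces of $Y$ is at most twice this minimum, so their contribution satisfies \eqref{eq:tv}.

For central $f$ we claim that $\Delta(f)\le6s/n$, where $s=s_4(X,f)$; this will prove \eqref{eq:tv}. We may assume $s\le n/2$. An optimal branch $\sigma$ then has more than $|X|-|B|$ nodes, so it lies inside $B$. None of its nodes is adjacent to the boundary of $B$ or of $Y$. By Lemma~\ref{lem:restrict} it is a branch of both $T(B)$ and $T(Y)$. By \eqref{eq:miss}, the two growth steps can be coupled so as to use the same stem of $\sigma$ with probability at least $1-6s/n$.

The head $x$ of such a stem is an inner vertex of $B$, and the chosen edges leaving $x$ are the same in $B$ and in $Y$. By Lemma~\ref{lem:grow}, both steps split $x$ in the same way. The split leaves $B$ a block, since a meridian through an inner vertex would collapse to such a meridian of $B$. So $Y^+=Y^\flat$ on this event, and the claim follows.

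\smallskip
\emph{Step 2: $\mu_{n+1}-\mu_n^+$ is negligible.}
Summing the law of $Y^+$ over all pointed $Y$ of size $b$ gives $bw_b\,\nu_{b+1}$. Expand $\mu_{n+1}$ by \eqref{eq:identity} with $F=\phi\circ\Theta$. We find that
\begin{equation}\label{eq:mismatch}
\mu_{n+1}-\mu_n^+=\sum_{|L|+|Y|+|R|=n+1}\sg(L)\sg(R)\,\gamma_{|Y|}\,\delta_{\Theta(LYR)}+O(\eta_n)\,\delta_{\Lambda_n}+O(\eta_n)\,\delta_{\Lambda_{n+1}},
\end{equation}
where $\gamma_0=0$ and, by \eqref{eq:count} and \eqref{eq:gn},
\[
\gamma_{b+1}=\frac{b+1}{q_{n+1}}-\frac{bw_b}{q_nw_{b+1}}=O(\eta_n/n).
\]
We shall bring the right side of \eqref{eq:mismatch} into the form required by Lemma~\ref{lem:route}, at size $n+1$.

Move the last two masses to $\Psi(\Lambda_{n+1},\emptyset)$. Then remove the letters of the ladder one at a time, lengthening the second word at each step. The load of $\Psi(\Lambda_j,A)$ is $O(\eta_n/w_{n+1-j})=O(\eta_n\ang j/n)$. This is allowed, because every vertex of the ladder is within distance three of the hexagon, so that $\bar s\ge j$. What results has the required form.

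In the main sum, replace $\Theta(LYR)$ by $\Psi(L^\circ,Y,R^\circ)$, at load $O(\eta_n/n)$. We obtain a sum of \emph{terms} $\gamma\sum\delta_{\Psi(A_1,\dots,A_k)}$ with $\gamma=O(\eta_n/n)$. In each term the sizes $a_i$ are fixed, and each factor $A_i$ either ranges over $\cW_{a_i}$ (a \emph{free} factor), ranges over $\cP_{a_i}$, or equals $\Lambda_{a_i}$. There is always a free factor. We treat each term according to a largest factor, whose size $a$ is at least $n/7$ since we shall have $k\le7$.

\begin{enumerate}
\item If that factor is free, the term already has the required form.
\item If it is a ladder, remove its letters one at a time while lengthening a free factor. Summed over all such terms, the load of a state whose free factor has size $m$ is $O(\eta_n/n)\sum_{b\le m}w_b/w_m=O(\eta_n/n)$. The same bound holds for the resulting coefficients, and the free factor now has size at least $n/7$. This is the required form.
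\item If it ranges over $\cP_a$, expand it using \eqref{eq:identity} divided by $a$, and apply \eqref{eq:theta}. At load $O(\eta_n/n)$, this replaces the factor by three factors $L^\circ,Y,R^\circ$, with $Y$ free, and multiplies the coefficient by $\pm|Y|/a$. It also produces a term in which the factor is replaced by $\Lambda_a$ and the coefficient is multiplied by $\pm2$; that term falls under (2).
\end{enumerate}

Apply the same three cases once more to the terms produced by (3). A term which has been expanded twice has two new free factors, of sizes $b$ and $b'$, and its coefficient is $O(\eta_nbb'/n^3)$. Taking the larger of the two as $A_0$, it too has the required form. Each tuple of words arises from boundedly many expansions, so the bounds above hold after summation.

Up to a negligible error, $\mu_{n+1}-\mu_n^+$ is now a sum of boundedly many measures to which Lemma~\ref{lem:route} applies. So it differs negligibly from a multiple of $\nu_{n+1}$. Its total mass is zero, and hence that multiple is zero.
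\end{proof}

\section{Three-connected maps}\label{sec:main}

We first need to pass from flows to couplings. The next lemma is a discrete relative of a theorem of Sodin and Tsirelson \cite{ST}. Say that a measure $m$ on $\cH$ \emph{fits into} $\alpha$, with constants $(C,r)$, if its mass can be moved by distance at most $r$ so as to give a measure bounded by $C\alpha$.

\begin{lem}\label{lem:transport}
Let $\alpha,\beta,m$ be finitely supported measures on $\cH$, with $\alpha(1)=\beta(1)$. Suppose that $m$ fits into both $\alpha$ and $\beta$ with constants $(C,r)$, and that $|\alpha(\phi)-\beta(\phi)|\le C\,m(\nabla_r\phi)$ for all $\phi$. Then $\alpha$ and $\beta$ have a coupling supported on pairs at distance at most $K=r(C^2+7)$.
\end{lem}

\begin{proof}
By the weighted form of Hall's theorem, it suffices to show that $\alpha(A)\le\beta(A')$ for every set $A$, where $A'=\{x:d(x,A)\le K\}$. Put $\ell=r(C^2+2)$, so that $K=5r+\ell$. Let $\phi$ equal $1$ where $d(\cdot,A)\le3r$, equal $0$ where $d(\cdot,A)\ge3r+\ell$, and be affine in $d(\cdot,A)$ in between. Then $\nabla_r\phi\le(r/\ell)\mathbf 1_S$, where $S=\{2r<d(\cdot,A)<4r+\ell\}$.

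Every point within distance $r$ of $S$ lies in $A'\setminus A$. Hence
\[
\alpha(\phi-\mathbf 1_A)\ge\frac1C\int_S\Big(\phi-\frac r\ell\Big)\,dm,\qquad
\beta(\mathbf 1_{A'}-\phi)\ge\frac1C\int_S\Big(1-\phi-\frac r\ell\Big)\,dm .
\]
Adding these to $\beta(\phi)-\alpha(\phi)\ge-C(r/\ell)\,m(S)$ gives
\[
\beta(A')-\alpha(A)\ge\frac{m(S)}C\Big(1-\frac{(C^2+2)r}\ell\Big)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
There are a constant $K$ and a sequence $(G_n,n\ge8)$ of random rooted maps with the following properties.
\begin{enumerate}
\item For every $n$, $G_n$ is uniform among rooted 3-connected planar maps with $n$ edges.
\item For every $n$, $G_{n+1}$ is obtained from $G_n$ by at most $K$ moves.
\item Almost surely, for all but finitely many $n$, $G_{n+1}$ is obtained from $G_n$ by inserting one edge or splitting one vertex.
\item Almost surely $G_n$ converges locally. The limit has the law of the uniform infinite 3-connected map of \cite{AB}.
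\end{enumerate}
For any sequence satisfying \textup{(1)} and any odd $n\ge9$, the step from $G_n$ to $G_{n+1}$ fails with positive probability to be a single insertion or splitting.
\end{thm}

\begin{proof}
Let $r$ be as in \eqref{eq:negl} for the sequence of Proposition~\ref{prop:key}, and set $\kappa_n=s_{2r+7}(Z_n)/n\le1$. Consider pairs $\omega=((Z_k)_{k\ge3},U)$ under the measure $\M$, the product of the law of the chain and Lebesgue measure for $U\in[0,\infty)$. For $n\ge6$ let
\begin{gather*}
\Omega_n=\{Z_n\text{ is a block},\ U\le1/g_n\},\\
I_n=\Omega_n\cap\Omega_{n+1}\cap\{U>\max(\kappa_n,\kappa_{n+1})\},\qquad J_n=(\Omega_n\cap\Omega_{n+1})\setminus I_n .
\end{gather*}
The restriction of $\M$ to $\Omega_n$ is a probability measure, under which $Z_n$ has law $\mu_n$. On $I_n$ we shall simply follow the chain. What remains to be coupled are the measures
\[
\alpha_n=\M(Z_n\in\cdot\,;\,\Omega_n\setminus I_n),\qquad\beta_n=\M(Z_{n+1}\in\cdot\,;\,\Omega_{n+1}\setminus I_n)
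\]
on $\cH$, which have the same mass.

We apply Lemma~\ref{lem:transport} to them. From the definitions,
\[
\beta_n(\phi)-\alpha_n(\phi)=\mu_{n+1}(\phi)-\mu_n^\flat(\phi)+\int_{E_n}\big(\phi(Z_{n+1})-\phi(Z_n)\big)\,d\M ,
\]
where $E_n=(\Omega_n\cap\{Z_{n+1}\text{ is a block}\})\setminus I_n$. On $E_n\setminus J_n$, the variable $U$ lies between $1/g_{n+1}$ and $1/g_n$, and these differ by $O(1/n)$. So Proposition~\ref{prop:key} gives $|\beta_n(\phi)-\alpha_n(\phi)|\le C\,m_n(\nabla_r\phi)$ for large $n$, where
\[
m_n=\M(Z_n\in\cdot\,;\,J_n)+\frac1n\sum_{k=n}^{n+r}\E\big[s_r(Z_k);Z_k\in\cdot\big].
\]

The first summand is at most $\alpha_n$, and moving $Z_n$ to $Z_{n+1}$ makes it at most $\beta_n$. For the others, let $\ell\in\{n,n+1\}$ and move $Z_k$ to the block $\widehat Z_{\ell-6}$, keeping the marked face of $Z_{\ell-6}$. The distance moved is at most $r+12$. By Proposition~\ref{prop:stable}(a) and Lemma~\ref{lem:restrict},
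\[
\E[s_r(Z_k)\mid Z_{\ell-6}]\le C\,s_{2r+6}(Z_{\ell-6})\le C\,s_{2r+7}(\widehat Z_{\ell-6}).
\]
Adding the ring is injective, and $w_\ell\asymp w_{\ell-6}$. So the moved measure is at most
\[
C\,\E\big[\kappa_\ell\,;\,Z_\ell\text{ is a block},\ Z_\ell\in\cdot\big].
\]
This is at most $C\alpha_n$ if $\ell=n$, and at most $C\beta_n$ if $\ell=n+1$, because $I_n$ excludes $\{U\le\kappa_\ell\}$.

Thus $m_n$ fits into $\alpha_n$ and $\beta_n$ with constants independent of $n$. For large $n$, Lemma~\ref{lem:transport} couples $\alpha_n$ and $\beta_n$ within a fixed distance $K$. For the finitely many other $n$ take any coupling and enlarge $K$. This is possible because each dissection collapses to $\la\lb\la$ or $\lb\la\lb$, so that all dissections are at finite distance.

Now define a Markov chain $(\omega_n,n\ge6)$, starting from $\omega_6$ with law $\M$ restricted to $\Omega_6$. If $\omega_n\in I_n$, put $\omega_{n+1}=\omega_n$. Otherwise, sample $Z'$ from the coupling of $\alpha_n$ and $\beta_n$ given its first coordinate $Z_n(\omega_n)$. Then sample $\omega_{n+1}$ from $\M$ restricted to $\Omega_{n+1}\setminus I_n$, conditioned on the unpointed dissection $Z_{n+1}$ being $Z'$. By induction, $\omega_n$ has law $\M$ restricted to $\Omega_n$. Setting
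\[
G_{n+2}=G(Z_n(\omega_n))
\]
gives (1) and (2).

By Proposition~\ref{prop:stable}(b), almost surely $\kappa_n\to0$ and the property of being a block is eventually constant along $(Z_n)$. By \eqref{eq:gn}, $Z_n$ is eventually a block with probability $g$. Almost every $\omega$ for which this happens, and for which $0<U<1/g$, lies in $I_k$ for all large $k$. Hence $\M(\bigcap_{k\ge n}I_k)\to1$. If $\omega_n$ lies in this intersection, the chain never moves again. So $(\omega_n)$ is almost surely eventually constant, and (3) follows from Lemma~\ref{lem:grow}.

Proposition~\ref{prop:stable}(b) now shows that the quadrangulations converge locally. So do the $G_n$, since a ball of radius $R$ in $G(Z)$ is determined by the ball of radius $2R+2$ in the quadrangulation. By (1), the limit is the distributional local limit of uniform 3-connected maps. This proves (4).

Finally, if $n\ge9$ is odd then $G_{n+1}$ is a wheel with positive probability. Deleting an edge of a wheel leaves a vertex of degree two, and contracting one creates a double edge. Neither result can be $G_n$.
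\end{proof}

\section{Questions and remarks}\label{sec:conc}

\begin{enumerate}
\item We conjecture the following uniform version of Tutte's theorem: there is a sequence satisfying (1) and (4) of Theorem~\ref{thm:main} in which $G_{n+1}$ comes from $G_n$ by one insertion or splitting unless $G_{n+1}$ is a wheel. Our argument does not reach this. Its correction has congestion of order $s_r/n$, which is not small on maps that resemble wheels near the root. The alternating term in \eqref{eq:identity} is a trace of the parity obstruction.

\item In an exceptional step, the at most $K$ moves may take place far apart, and the intermediate maps need not be 3-connected. We have not tried to optimize $K$.

\item Properties (1), (3) and (4) alone need only Sections~\ref{sec:closure} and~\ref{sec:growing}, together with $|\cP_n|\ge w_{n-6}$. Run independent copies of $(Z_n)$, and at each time use the first copy which is a block. Each change of copy replaces the whole map, however. Section~\ref{sec:errors} is what makes every step small.

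\item The identity $V^\bullet=-VW^\bullet V$ holds whenever one class of objects consists of sequences of objects from another. It would be interesting to know whether it gives growth procedures for other classes defined by forbidding short paths across a boundary, such as 4-connected triangulations.
\end{enumerate}

\end{document}
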